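# Exact critical exponents for the depinning transition in Ising-type lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using an exact mapping of the zero-temperature domain-wall dynamics onto independent percolation, we determine critical exponents of the depinning transition in Ising-type lattice models. Two models are solved: the driven random-field Ising model on the square lattice with strong Laplace-distributed fields, and a three-layer ferromagnet with bounded random fields or bonds of general distribution. For both we prove $\nu=4/3$, $\zeta=43/48$ and $\zeta_{loc}=43/96$. For the three-layer model we also prove that $z$ is the shortest-path exponent of percolation and that $\beta=4z/3-43/36$. On the square lattice these two identities rest on one stated hypothesis. On the honeycomb lattice, the dynamics is shown to be mixed site–bond percolation for every sufficiently broad field distribution.

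**Keywords:** Depinning transition, Domain-wall dynamics, Percolation, Exact critical exponents

## 1. Introduction

A domain wall in a disordered magnet comes to rest under a weak driving field and keeps moving under a strong one. The threshold $H_c$ between the two regimes is a critical point. It is characterized by the velocity exponent $\beta$, the correlation-length exponent $\nu$, the dynamic exponent $z$, and the global and local roughness exponents $\zeta$ and $\zeta_{loc}$.

The usual phenomenological description is the quenched Edwards–Wilkinson (QEW) equation, in which the wall is a single-valued elastic string with $\zeta=1.250(5)$ [1]. Ising-type lattice models also allow overhangs and islands, and simulations give them different exponents [2]. For the random-field Ising model with a driving field (DRFIM) and a random-bond analogue, Si, Liao and Zhou [3] obtained
$$\beta=0.304(5),\quad \nu=1.32(3),\quad z=1.12(1),\quad \zeta=0.90(1),\quad \zeta_{loc}=0.65(1)$$
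at strong disorder, and proposed a new universality class. A later study with Gaussian fields proposed $\nu=1$, $\zeta=1$ and $z=3/2$ [4].

Another line of work relates the transition to percolation, to which the model reduces at infinite disorder [5]. Drossel and Dahmen [6] argued that the wall is percolative at finite disorder as well. The closest earlier work is that of Grassberger [7]. He treated the DRFIM and percolation as members of one family of epidemic processes, and conjectured from simulations that they share a universality class in two dimensions. He also derived the decay exponent of the velocity by a scaling argument, and noted the rough agreement with Ref. [3].

These arguments are not proofs. The obstacle is that a spin which resists one flipped neighbour may yield to two. We also know of no prediction for $\zeta_{loc}$ when the height is defined by the magnetization.

In this paper, we identify models at finite disorder in which this cooperation can be represented exactly, and we derive their exponents. The square lattice with *uniform* fields, simulated in Ref. [3], is not among them. Sec. 2 describes the models, the mapping and the scaling analysis. Sec. 3 gives the results with their proofs, and Sec. 4 concludes.

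## 2. Methodology

### 2.1. Model

The Hamiltonian is
$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j-\sum_i(H+\eta_i)S_i,\tag{1}$$
with $J_{ij}>0$ and independent, identically distributed fields $\eta_i$. The spins in the half-plane $W=\{x\le0\}$ are held up, and all others start down.

A down spin is *activated* if it has an up neighbour and its local field $H+\eta_i+\sum_jJ_{ij}S_j$ is positive. Activated spins flip at rate one. This is the continuous-time form of the update in Ref. [3], with bulk nucleation excluded as in Ref. [4]. Local fields only increase, so spin $i$ flips at most once, at a time $T_i\le\infty$.

*Model I* is the DRFIM on the square lattice, with $J_{ij}=1$ and the wall along the (11) direction. The fields have the Laplace density $e^{-|\eta|/\Delta}/2\Delta$ with $\Delta=2/\ln2$. Their variance is that of the uniform distribution on $[-7.07,7.07]$, within the strong-disorder range of Ref. [3].

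*Model II* is a three-layer film, designed to be solvable for general disorder. Each site $v$ of the triangular lattice carries three spins $a_v,g_v,e_v$. The couplings are

- $A$ between $a_v$ and $g_v$;
- $B+\varepsilon_v$ between $g_v$ and $e_v$;
- $1$ between $e_v$ and $a_w$, for each of the six neighbours $w$ of $v$.

The $\varepsilon_v$ are identically distributed and independent of each other and of the fields. We assume
$$|\eta_i|,|\varepsilon_v|\le\Delta,\qquad A>4\Delta+6,\qquad B>2A+3\Delta+4.\tag{2}$$
The only other requirement is that $\eta-\varepsilon$ has a continuous positive density near its median $\mu$. Pure random-field and pure random-bond disorder are both allowed. A site counts as flipped when $e_v$ is up.

*Model III* is the DRFIM on the honeycomb lattice, with $J_{ij}=1$ and a field density $f$.

A *row* is a line of sites perpendicular to the wall, and $x$ is the *depth* of a site. The height $h(y,t)$ is the number of flipped sites in row $y$ with $0<x\le\ell$. Up to a constant, this is the height defined from the line magnetization in Ref. [3]. The window $\ell$ restricts only the counting, and $\ell=\infty$ unless stated otherwise.

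Let $\rho(x,t)$ be the probability that a site at depth $x$ has flipped by time $t$. We study
$$\omega^2=\langle h^2\rangle-\langle h\rangle^2,\qquad G(r)=\langle[h(y+r)-h(y)]^2\rangle,\qquad \xi=\frac{\sum_xx\rho}{\sum_x\rho},\tag{3}$$
where $r$ is a lattice period along the wall. When $t$ is omitted, the final state $t=\infty$ is meant. The transition field $H_c$ is the supremum of the fields for which the final mean height is finite.

### 2.2. Percolation mapping

Take $J_{ij}=1$ on a lattice of coordination number $Z$. Let $n_i$ be the number of up neighbours needed to activate spin $i$. These thresholds are independent, and
$$\mathrm{Prob}(n_i\le k)=q_k(H)=\mathrm{Prob}(\eta>Z-2k-H),\qquad 1\le k\le Z.\tag{4}$$
The time $T_i$ is an independent exponential delay plus the $n_i$-th smallest flipping time among the neighbours. The dynamics is constructed in finite regions, with the other spins frozen, and the regions are then increased. Raising the $q_k$ lowers the thresholds, and hence lowers every $T_i$.

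In site–bond percolation, sites are open with probability $s$ and bonds with probability $b$, all independently. The sites of $W$ are declared open. Give every other site an independent exponential delay. The *first-passage time* of a site is the least total delay along an open path to it from $W$.

**Lemma 1.** *Suppose that*
$$q_k=s\,[1-(1-b)^k]\tag{5}$$
*for $1\le k\le Z$, with $s,b\in(0,1]$. Then the flipping times have the same joint law as the first-passage times. If Eq. (5) holds only for $k<Z$, the two processes can be coupled to agree except at isolated sites whose neighbours have all flipped.*

*Proof.* We use the standard device of testing each bond once [8]. It suffices to consider a finite region, and to reveal the disorder as the process runs.

In the DRFIM, all that is known about a non-activated spin with $k-1$ up neighbours is that $n_i\ge k$. When one more neighbour flips, it is therefore activated with probability $(q_k-q_{k-1})/(1-q_{k-1})$, where $q_0=0$. This is independent of the other spins.

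In percolation, assign each bond to its unreached end at the moment when its other end is reached. Site $i$ is activated once it is open and one of the bonds assigned to it is open. With $k$ assigned bonds, this has probability $s[1-(1-b)^k]$. Neither the state of $i$ nor these bonds enter the test of any other site. The conditional activation probabilities thus agree with those of the DRFIM. Activated sites flip at rate one in both processes, so their laws coincide.

For the last statement, couple the thresholds so that $\min(n_i,Z)$ agrees in the two processes. A spin with $n_i\ge Z$ can flip only after all its neighbours, and so influences none of them. ∎

### 2.3. Scaling analysis

Write $X\sim Y^a$ for $\ln X/\ln Y\to a$, and $X\asymp Y$ if $X/Y$ is bounded above and below. The letters $c,C$ denote positive constants that may change from line to line.

The static exponents are defined in the final state by
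$$\xi\sim(H_c-H)^{-\nu},\qquad \omega\sim\xi^{\zeta}\qquad(H\uparrow H_c).\tag{6}$$
At $H_c$ the window takes the place of $\xi$:
$$\omega\sim\ell^\zeta,\qquad G(r)/\omega^2\sim(r/\ell)^{2\zeta_{loc}}.\tag{7}$$
In the second relation $\ell\to\infty$ first and $r/\ell\to0$ afterwards, so $\zeta_{loc}$ describes the scaling function of the height correlation. As in Ref. [3], $z$ and $\beta$ come from the short-time dynamics at $H_c$:
$$\xi(t)\sim t^{1/z},\qquad \langle h(t)\rangle\sim t^{1-\beta/\nu z},\qquad \omega(t)\sim t^{\zeta/z}.\tag{8}$$
The middle relation is the integrated form of the velocity law $v(t)\sim t^{-\beta/\nu z}$.

We need known facts about bond percolation on the square lattice and site percolation on the triangular lattice. Both are critical at $p=1/2$. Let $\pi_p(m,n)$ be the probability of an open crossing of an annulus with radii $m<n$. Let $\pi_p(n)$ be the probability that a given site is joined to distance $n$, and put $\pi=\pi_{1/2}$, with $\pi(0)=1$. Let $L=L(p)$ be Kesten's correlation length, with $L(1/2)=\infty$. "Closed" paths are dual paths in the bond case, and $\wedge$ denotes the minimum.

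**(P1)** Increasing events are positively correlated (Harris inequality). At $p=1/2$, rectangles of fixed shape have open crossings, and closed crossings, with probability bounded below [9]. An annulus therefore contains a circuit of either kind with probability at least $c$ if $n=2m$, and at least $1-C(m/n)^c$ in general. By chaining $O(\ln(M/m))$ rectangles, a closed circuit in $x>0$ surrounds the row segment $m\le x\le M$ with probability at least $c(m/M)^C$, for all $p\le1/2$.

**(P2)** For $p\le1/2$ and $1\le m\le n/2$ [10–12],
$$\pi_p(m,n)\le C\,\frac{\pi(n\wedge L)}{\pi(m\wedge L)}\,e^{-cn/L},\qquad \frac{\pi(m)}{\pi(n)}\le C\Big(\frac nm\Big)^{1/2}.\tag{9}$$
Moreover $\pi_p(n)\ge c\,\pi(n)$ for $n\le L$. The length $L$ changes by a bounded factor when $1/2-p$ does.

**(P3)** The critical cluster boundaries converge to the whole-plane loop ensemble $\mathrm{CLE}_6$, on the triangular lattice [13] and, by a recent preprint, on the square lattice [14]. The limit is Möbius invariant [15]. Hence the joint probabilities that given discs are joined to a half-plane converge to Möbius-invariant limits (see Ref. [16] for these events in terms of loops).

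**(P4)** $\pi(n)\sim n^{-5/48}$ and $L(p)\sim|p-1/2|^{-4/3}$ [17,18]. The argument of Ref. [18] applies to the square lattice as well. By (P3), the one-arm and alternating four-arm annulus probabilities have the same limits on both lattices. Quasi-multiplicativity and Kesten's relation [10] then give the same exponents.

**(P5)** At $p=1/2$, let $D_n$ be the length of the shortest open path from a given site to distance $n$. There is an exponent $d_{\min}$ such that, for all $\epsilon,K>0$,
$$P\big(D_n<\infty,\ D_n\notin[n^{d_{\min}-\epsilon},n^{d_{\min}+\epsilon}]\big)\le C_{\epsilon,K}\,n^{-K}.\tag{10}$$
For the triangular lattice, Ref. [19, Corollary 1.3] proves this bound under the law of the incipient infinite cluster. Eq. (10) follows because, by (P1), a path reaching distance $n$ can be continued outward at a cost polynomial in $n$.

The authors of Ref. [19] remark that their result applies to other lattices once convergence to $\mathrm{CLE}_6$ is known. That extension is not written out there, so *on the square lattice we treat (P5) as a hypothesis*. It is used only in Theorem 4.

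The following estimates, of a standard type [20], will be used repeatedly. We write $u\leftrightarrow W$ if an open path joins $u$ to $W$.

**Lemma 2.** *Let $p\le1/2$, and let $u,u'$ be sites at depths $x\le x'$ and distance $d$. Then $P(u\leftrightarrow W)\ge c\,\pi(x)$ for $x\le L/2$, and*
$$P(u\leftrightarrow W)\le C\pi(x\wedge L)\,e^{-cx/L},\tag{11}$$
$$P(u,u'\leftrightarrow W)\le C\pi(x\wedge d\wedge L)\,\pi(x'\wedge L)\,e^{-cx'/L}.\tag{12}$$

*Proof.* A path from $u$ to distance $2x$ meets one of the at most six images of $W$ under lattice rotations about $u$. Thus $P(u\leftrightarrow W)\ge\pi_p(2x)/6$, which gives the lower bound. Eq. (11) is immediate from Eq. (9).

For Eq. (12), suppose first that $d\ge x'/5$. The two sites then have arms in disjoint discs of radii $x/11$ and $x'/11$. If $d<x'/5$, they have arms in disjoint discs of radius $d/3$, and the annulus about $u'$ with radii $2d$ and $x'$ is crossed. In each case the events are independent, and Eq. (9) gives the bound. ∎

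## 3. Analytical results

### 3.1. Transition field

**Theorem 1.** *Model I has $H_c=2$, and model II has $H_c=B-A-\mu$. At $H_c$, their flipping times are first-passage times of critical percolation: bond percolation on the square lattice for model I, and site percolation on the triangular lattice for model II. In model II each delay is a sum of three exponentials.*

*Near $H_c$, the final flipped set is stochastically bounded by the percolation clusters of $W$ at parameters $p_-\le p_+$. Both $p_\pm-1/2$ have the sign and the order of magnitude of $H-H_c$.*

*Proof.* In model I,
$$1-q_k(2)=\tfrac12\,e^{-(2k-2)/\Delta}=2^{-k}.$$
This is Eq. (5) with $s=1$ and $b=1/2$. For other fields put $b_k(H)=1-(1-q_k)^{1/k}$. Each $b_k$ equals $1/2$ at $H=2$ and has a positive derivative there. Take $p_-=\min_kb_k$ and $p_+=\max_kb_k$, and apply monotonicity and Lemma 1.

In model II let $|H-(B-A)|\le2\Delta$. By Eq. (2), the local fields behave as follows.

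- If $a_v$ has an up neighbour $e_w$, its field is at least $B-2A-3\Delta-4>0$.
- While $g_v$ is down, the field of $e_v$ is at most $4\Delta+6-A<0$. Once $g_v$ is up, it is positive.
- If $a_v$ is up and $e_v$ is down, the field of $g_v$ is $H-(B-A)+\eta(g_v)-\varepsilon_v$.

Call $v$ open if the last quantity is positive. After the first neighbouring site has flipped, an open site flips $a_v$, $g_v$ and $e_v$ in this order. A closed site never flips $e_v$. This is site percolation with
$$p_\pm=\mathrm{Prob}(\eta-\varepsilon>B-A-H).$$

In both models, Lemma 2 shows that the mean height is finite when $p_+<1/2$ and infinite when $p_-\ge1/2$. This identifies $H_c$. ∎

On the honeycomb lattice the mapping needs no special choice of disorder. Let $b_c=1-2\sin(\pi/18)$ be the bond percolation threshold of that lattice [21].

**Proposition 1.** *Suppose that $2\sup f<b_c(1-b_c)$. On an open interval of fields containing $H_c$, model III is site–bond percolation in the sense of the last statement of Lemma 1, with*
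$$b=2-q_2/q_1,\qquad s=q_1/b.\tag{13}$$
*This covers uniform fields on $[-\Delta,\Delta]$ with $\Delta>\Delta_*=1/[b_c(1-b_c)]\approx4.411$, and Gaussian fields of standard deviation at least $3.52$. For uniform fields with $\Delta=\Delta_*$, the transition field is $H_c=2+2\sin(\pi/18)$.*

*Proof.* Eq. (13) solves Eq. (5) for $k=1,2$. Both parameters lie in $(0,1]$ provided that $q_1>0$ and
$$q_2-q_1\le q_1(1-q_1),\tag{14}$$
and equality means $s=1$. Since $q_2-q_1\le2\sup f$, the inequality is strict for $1/2\le q_1\le b_c$.

Choose $H_0$ with $q_1(H_0)=1/2$. Let $H_1$ be the first field above $H_0$ at which equality holds, or $H_1=\infty$ if there is none. At $H_0$ we have $q_2<3/4$, so the model is dominated by bond percolation with $b=1/2<b_c$. If $H_1$ is finite, the model there is bond percolation with $b=q_1>b_c$. By continuity of the $q_k$, it follows that $H_0<H_c<H_1$.

At $\Delta=\Delta_*$, equality holds in Eq. (14) when $q_1=b_c$, that is, at $H=1+\Delta_*(2b_c-1)$. Comparison with bond percolation, as for model I, shows that this field is $H_c$. It equals $3-b_c$ because $b_c^3-3b_c^2+1=0$. ∎

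### 3.2. Depinning phase transition

From now on we consider models I and II. Put $L=L(p_+)$, which is comparable to $L(p_-)$ by (P2).

**Theorem 2.** *Let $H\le H_c$ be close to $H_c$, and let $n=\ell\wedge L$ be finite and large. In the final state,*
$$\langle h\rangle\asymp\omega\asymp n\pi(n).\tag{15}$$
*For $H<H_c$, also $\xi\asymp L$. Consequently $\nu=4/3$ and $\zeta=43/48$.*

*Proof.* The second bound in Eq. (9) gives $\sum_{x\le k}\pi(x)\le Ck\pi(k)$. Summing the one-point bounds of Lemma 2, at $p_-$ and at $p_+$, therefore gives $\langle h\rangle\asymp n\pi(n)$. Summing them with a factor $x$ gives $\xi\asymp L$.

Summing Eq. (12) first over $x\le x'$ yields
$$\langle h^2\rangle\le C\sum_{x'\le\ell}x'\,\pi(x'\wedge L)^2e^{-cx'/L}\le Cn^2\pi(n)^2.\tag{16}$$
Here we used $x'\pi(x')^2\le Cn\pi(n)^2$ for $x'\le n$.

For the lower bound on $\omega$, work at $p_+$. Let $E$ be the event that a closed circuit in $x>0$ surrounds the row segment $\delta n\le x\le n/\delta$. By (P1), $P(E)\ge c(\delta)>0$. On $E$, no site of the segment is joined to $W$.

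The other sites of the row contribute at most $C(\delta^{1/2}+e^{-c/\delta})\,n\pi(n)$ to the mean height. By the Harris inequality, conditioning on $E$ does not increase this contribution. Fix $\delta$ so that it is below $\langle h\rangle/4$. Markov's inequality then gives
$$\mathrm{Prob}\big(h\le\langle h\rangle/2\big)\ge P(E)/2$$
at $p_+$, and by domination also in the Ising model. Hence $\omega^2\ge P(E)\langle h\rangle^2/8$. The exponents follow from (P4). ∎

### 3.3. Local roughness

The local roughness depends on cancellations between neighbouring rows, so it cannot be read off from the dimension of the cluster. Throughout this subsection $H=H_c$ and $\alpha=5/48$.

**Theorem 3.** *There is a constant $r_0$ such that*
$$G(r)\ge c\,\ell\pi(\ell)\;r\pi(r),\qquad r_0\le r\le\ell/4.\tag{17}$$
*If $\ell\to\infty$ with $r/\ell\to\lambda\in(0,1/4)$, then $G(r)/\omega^2$ converges, and*
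$$c\,\lambda^{43/48}\le\lim\frac{G(r)}{\omega^2}\le C\,\lambda^{43/48}\tag{18}$$
*with constants independent of $\lambda$. Consequently $\zeta_{loc}=43/96=\zeta/2$.*

*Proof of Eq. (17).* Choose at least $c\ell/r$ disjoint discs of radius $r/2$, centred at sites $u_j$ of row $y$ with depths in $[\ell/2,3\ell/4]$. They do not meet row $y+r$. Let $\Gamma_j$ be the outermost open circuit about $u_j$ between the radii $r/4$ and $r/2$, if there is one.

Condition on these circuits and on everything outside them. The interiors are then independent critical configurations. They do not affect connections between outside sites, because a path through an interior can be rerouted along its circuit. Therefore
$$h(y)-h(y+r)=\text{const}+\sum_j\mathbf 1\{\Gamma_j\leftrightarrow W\}\,N_j,\tag{19}$$
where $N_j$ counts the sites of row $y$ that lie inside $\Gamma_j$ and are joined to it.

Let $N_j'$ count only those within distance $r/8$ of $u_j$. Both $N_j'$ and $N_j-N_j'$ are increasing, so $\mathrm{Var}\,N_j\ge\mathrm{Var}\,N_j'$ by the Harris inequality. The mean of $N_j'$ is at least $cr\pi(r)$. With probability at least $c$, a closed circuit between the radii $r/8$ and $r/4$ forces $N_j'=0$. Hence
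$$\mathrm{Var}\,N_j\ge c\,[r\pi(r)]^2.$$

By independence, the disc of radius $r/4$ about $u_j$ is joined to $W$ with probability at least $P(u_j\leftrightarrow W)/\pi(r/4)\ge c\pi(\ell)/\pi(r)$. By (P1), the same bound holds for the event that $\Gamma_j$ exists and is joined to $W$. Averaging the conditional variance of Eq. (19) gives
$$G(r)\ge c\,\frac{\ell}{r}\,\frac{\pi(\ell)}{\pi(r)}\,[r\pi(r)]^2,$$
which is Eq. (17). ∎

The upper bound needs the form of the two-point function. The next lemma adapts Camia's covariance theorem [16] to a wall, using a decoupling argument that goes back to Refs. [20,22].

**Lemma 3.** *Let the sites $u_\ell,u'_\ell$ satisfy $u_\ell/\ell\to u$ and $u'_\ell/\ell\to u'$, where $u\ne u'$ have depths $x,x'>0$. There is a function $\Phi\ge0$ such that*
$$\frac{P(u_\ell\leftrightarrow W)}{\rho(\ell)}\to x^{-\alpha},\qquad \frac{P(u_\ell,u'_\ell\leftrightarrow W)}{\rho(\ell)^2}\to(xx')^{-\alpha}\,\Phi\!\left(\frac{|u-u'|}{\sqrt{xx'}}\right).\tag{20}$$

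*Proof.* Surround $u_\ell$ by discs $U_1\subset U_2\subset U_3$ with radii of order $\epsilon\ell$, $\epsilon^{1/2}\ell$ and $\ell$. Take $U_3$ disjoint from $W$ and from the corresponding disc $U_3'$ about $u'_\ell$. For a circuit $\Gamma$ in $U_3$ that surrounds $U_2$, put
$$\kappa(\Gamma)=P(u_\ell\leftrightarrow\Gamma\mid U_1\leftrightarrow\Gamma).$$
We first show that $\kappa(\Gamma)$ depends on $\Gamma$ only through a factor $1+O(\epsilon^c)$.

Take two such circuits. Sample the two conditioned configurations and an unconditioned one, variable by variable, with common uniform random numbers. Start outside $U_2$. Then explore inward along the closed clusters of the unconditioned configuration, without entering $U_1$, until its outermost open circuit $\gamma$ in $U_2\setminus U_1$ is found.

By the Harris inequality, every revealed variable that is open in the unconditioned configuration is open in the other two. So $\gamma$ is open in all three. Inside $\gamma$, both conditioned laws equal $P(\,\cdot\mid U_1\leftrightarrow\gamma)$, and this case contributes equally to the two values of $\kappa$.

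The circuit $\gamma$ is absent with probability $O(\epsilon^c)$. In that case the inside of $U_1$ is still unconditioned, and $u_\ell$ is joined to its boundary with probability at most $C\pi(\epsilon\ell)$. Since gluing by (P1) gives $\kappa\ge c\pi(\epsilon\ell)$, the claim follows.

Requiring open circuits in $U_3\setminus U_2$ and $U_3'\setminus U_2'$ changes the probability of any increasing event by a factor $1+O(\epsilon^c)$, again by (P1). Conditioning on the outermost such circuits therefore gives
$$\begin{aligned}P(u_\ell\leftrightarrow W)&=\kappa\,P(U_1\leftrightarrow W)\,[1+O(\epsilon^c)],\\ P(u_\ell,u_\ell'\leftrightarrow W)&=\kappa\kappa'\,P(U_1\leftrightarrow W,\ U_1'\leftrightarrow W)\,[1+O(\epsilon^c)].\end{aligned}\tag{21}$$

Apply the first line at depths $x\ell$ and $\ell$, with discs of equal size. The factor $\kappa$ cancels in the ratio, and the disc probabilities converge by (P3). As $\epsilon$ is arbitrary, $\rho(x\ell)/\rho(\ell)$ converges for each $x$. The monotone function $\rho$ is thus regularly varying. Its index is $-\alpha$, because $\rho\asymp\pi$.

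Next divide the second line by the two one-point probabilities, so that $\kappa\kappa'$ cancels. Choose $U_1/\ell$ and $U_1'/\ell$ to be the hyperbolic discs of radius $\epsilon$ about $u$ and $u'$ in the half-plane $x>0$. By (P3), the ratio of disc probabilities has a limit that is invariant under the Möbius maps of this half-plane. Letting $\epsilon\to0$, the same holds for the ratio of point probabilities. Its limit therefore depends only on the hyperbolic distance, which is a function of $|u-u'|/\sqrt{xx'}$. ∎

*Proof of Eq. (18).* Let $a$ be the spacing of the sites in a row. We have $G(r)=2\langle h(y)^2\rangle-2\langle h(y)h(y+r)\rangle$. By Eqs. (9) and (12), the rescaled summands are dominated, for $x<x'$, by the integrable function $C[x\wedge(x'-x)]^{-1/2}x'^{-1/2}$. The diagonal terms are negligible. Hence $G(r)/[\ell\rho(\ell)/a]^2$ converges to
$$\Psi(\lambda)=2\int_0^1\!\!\int_0^1\frac{dx\,dx'}{(xx')^{\alpha}}\left[\Phi\!\left(\frac{|x-x'|}{\sqrt{xx'}}\right)-\Phi\!\left(\frac{\sqrt{(x-x')^2+\lambda^2}}{\sqrt{xx'}}\right)\right].\tag{22}$$
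Likewise $\omega^2/[\ell\rho(\ell)/a]^2$ converges, and its limit is positive by Theorem 2. Since $\pi\asymp\rho$, Eq. (17) gives $\Psi(\lambda)\ge c\lambda^{1-\alpha}$.

For the upper bound, change variables to $g=\sqrt{xx'}$ and $k=|x-x'|/g$. With $\sigma=\lambda/g$, this gives
$$\Psi(\lambda)=4\int_0^1dg\,g^{1-2\alpha}\int_0^\infty dk\,w_g(k)\left[\Phi(k)-\Phi\big(\sqrt{k^2+\sigma^2}\big)\right],\tag{23}$$
where
$$w_g(k)=\frac{\mathbf 1\{k<1/g-g\}}{\sqrt{1+k^2/4}}.$$
The weight $w_g$ is nonincreasing, and $\Phi\ge0$. Substituting $j=\sqrt{k^2+\sigma^2}$ therefore yields
$$\int_0^\infty w_g(k)\,\Phi\big(\sqrt{k^2+\sigma^2}\big)\,dk=\int_\sigma^\infty\frac{j\,w_g\big(\sqrt{j^2-\sigma^2}\big)}{\sqrt{j^2-\sigma^2}}\,\Phi(j)\,dj\ge\int_\sigma^\infty w_g(j)\,\Phi(j)\,dj.$$
Thus the whole contribution of $k>\sigma$ to the first term of Eq. (23) is cancelled. No smoothness of $\Phi$ is needed for this.

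What remains is the region $|x-x'|\le\lambda$. The limit of Eq. (12) bounds the integrand there, so
$$\Psi(\lambda)\le C\int_0^1\frac{dx'}{x'^{\alpha}}\int_{\max(0,\,x'-\lambda)}^{x'}\left[x^{-\alpha}+(x'-x)^{-\alpha}\right]dx\le C\lambda^{1-\alpha}.\tag{24}$$
Since $1-\alpha=43/48$, Eq. (18) follows. ∎

### 3.4. Short-time dynamics

**Theorem 4.** *At $H_c$, model II satisfies*
$$\xi(t)\sim t^{1/d_{\min}},\qquad \langle h(t)\rangle\sim t^{43/(48d_{\min})},\qquad \omega(t)\sim t^{43/(48d_{\min})}.\tag{25}$$
*Consequently*
$$z=d_{\min},\qquad \frac{\beta}{\nu z}+\frac{\zeta}{z}=1,\qquad \beta=\frac43\,d_{\min}-\frac{43}{36}.\tag{26}$$
*The same holds for model I under hypothesis (P5).*

*Proof.* Fix a small $\epsilon>0$, and put $m=t^{1/d_{\min}-\epsilon}$ and $M=t^{1/d_{\min}+\epsilon}$.

Consider first a site at depth $x\ge M$. At most $6^k$ self-avoiding paths of $k$ sites start from it. Each has total delay at most $t$ with probability at most $t^k/k!$. For $k\ge33t$, the product of these numbers is at most $2^{-k}$. A path to $W$ has at least $cx$ sites, so such long paths contribute at most $Ce^{-cx}$ to $\rho(x,t)$.

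A shorter open path implies $D_{x/2}\le33t$, whose probability is bounded by Eq. (10). Therefore
$$\rho(x,t)\le C_{\epsilon,K}\,x^{-K},\qquad x\ge M,\tag{27}$$
for every $K$. By Minkowski's inequality, these sites make a vanishing contribution to $h(t)$ in mean square.

Consider next a site with $m/2\le x\le m$. By Eq. (10), $P(D_{2x}\le t/6)\ge c\pi(x)$. The rotation argument of Lemma 2 shows that, with probability at least $c\pi(x)$, an open path of length at most $t/6$ reaches $W$. Its mean total delay is at most $t/2$. Markov's inequality then gives $\rho(x,t)\ge c\pi(x)$.

Combining these bounds with Eq. (16) for the window $\ell=M$, we obtain
$$c\,m\pi(m)\le\langle h(t)\rangle\le\langle h(t)^2\rangle^{1/2}\le CM\pi(M),$$
$$c\,m\,\frac{m\pi(m)}{M\pi(M)}\le\xi(t)\le M+o(1).$$

Finally, a closed circuit surrounds the row segment $\delta m\le x\le M$ with probability at least $c(\delta)\,t^{-C\epsilon}$. Given this circuit, the Harris inequality and Eq. (27) bound the mean height by $C\delta^{1/2}m\pi(m)+o(1)$. This is below $\langle h(t)\rangle/4$ for a small fixed $\delta$. As in Theorem 2, it follows that
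$$\omega^2(t)\ge c\,t^{-C\epsilon}\langle h(t)\rangle^2.$$
Letting $\epsilon\to0$ and using (P4) proves Eq. (25). Comparison with Eq. (8) gives Eq. (26). ∎

### 3.5. Universality class

Table 1 compares the exact results with earlier simulations. No closed form is known for $d_{\min}$, so the last line uses the numerical value of Ref. [23].

**Table 1.** Depinning exponents. For model I, the entries $\beta$ and $z$ assume (P5).

| | $\beta$ | $\nu$ | $z$ | $\zeta$ | $\zeta_{loc}$ |
|---|---|---|---|---|---|
| QEW [1] | 0.245(6) | 1.333(7) | 1.433(7) | 1.250(5) | |
| Uniform fields, $\Delta=5$ [3] | 0.304(5) | 1.35(3) | 1.12(1) | 0.90(1) | 0.67(1) |
| Uniform fields, $\Delta=10$ [3] | 0.301(5) | 1.29(3) | 1.12(1) | 0.89(1) | 0.64(1) |
| Random bonds [3] | 0.306(5) | 1.31(3) | 1.14(1) | 0.90(1) | 0.65(1) |
| Models I and II | $\frac43d_{\min}-\frac{43}{36}$ | $4/3$ | $d_{\min}$ | $43/48$ | $43/96$ |
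| Decimal values | 0.31325(3) | 1.3333 | 1.13077(2) | 0.8958 | 0.4479 |

The values of $\beta$, $\nu$, $z$ and $\zeta$ agree with Ref. [3] to within about four percent. The relation $\beta/\nu z+\zeta/z=0.99(1)$ measured there holds exactly, while the QEW relation $\nu=1/(2-\zeta)$ fails. In model II the exponents are the same for random fields and random bonds, whatever their distribution within the stated class. The values $\nu=1$ and $z=3/2$ of Ref. [4] refer to a length extracted from velocity fluctuations, and their product is close to $4d_{\min}/3\approx1.508$.

The local roughness exponent is the exception. Theorem 3 establishes intrinsic anomalous scaling, $\zeta_{loc}<\zeta<1$, but with a value far below the simulated one. The latter comes from a stretched-exponential fit to the correlation function at finite times. This suggests that it is an effective exponent, although our theorem concerns the final state and does not prove this.

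For model III, Proposition 1 removes the cooperative dynamics over the whole strong-disorder range, including uniform fields with $\Delta=5$ and $10$. The remaining step to its exponents is universality among independent percolation models, which we do not prove.

## 4. Conclusion

The depinning transition has been solved in two Ising-type lattice models at finite disorder, with $\nu=4/3$, $\zeta=43/48$ and $\zeta_{loc}=43/96$. The short-time exponents are $z=d_{\min}$ and $\beta=\nu(z-\zeta)$, without further assumption for the three-layer film and under hypothesis (P5) for the square lattice. For these models, the class proposed in Ref. [3] is therefore dynamic percolation, as conjectured in Ref. [7]. The law $\zeta_{loc}=\zeta/2$ is a further property of this class. On the honeycomb lattice, the reduction to independent percolation holds for all sufficiently strong disorder. The square lattice with uniform or Gaussian fields is not covered by these proofs.
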